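\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}

\newcommand{\cg}{\mathfrak{g}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\cn}{\mathfrak{n}}
\newcommand{\ca}{\mathfrak{a}}
\newcommand{\cs}{\mathfrak{s}}
\newcommand{\cz}{\mathfrak{z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\extd}{{\rm d}}
\newcommand{\tens}{\otimes}
\newcommand{\ad}{{\rm ad}}
\newcommand{\id}{{\rm id}}

\begin{document}
\title{Quantisation of semi-classical differential structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

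\begin{abstract}
Beggs and Majid identified the infinitesimal data of a noncommutative differential calculus as a compatible preconnection, and found lowest order obstructions $J_1$ (the curvature) and $J_2$ to associativity. We prove that on any Poisson manifold the vanishing of these two suffices to quantise the whole exterior algebra to all orders. For bicovariant data on any Poisson-Lie group we show that $J_1=0$ forces $J_2=0$, and that the data then quantise to a differential super-Hopf algebra of classical size. In the quasitriangular case the flat data are invariant associative products on the dual Lie algebra. This decides existence for all quasitriangular reductive groups, and shows that a semisimple group has flat data only if it is triangular, when they are unique. Finally, we construct a flat left-covariant preconnection which has no quantisation, even as a bimodule, over any star product.
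\end{abstract}

\maketitle

\section{Introduction}

An associative deformation of the functions on a manifold has a Poisson bracket as its leading term, and by Kontsevich's theorem \cite{Kon} every Poisson bracket arises in this way. Noncommutative geometry also needs differential forms. This paper concerns the corresponding existence problem for the exterior algebra, especially over quantum groups.

The leading term of a deformed calculus is known from the work of Beggs and Majid \cite{BM} and Hawkins \cite{Haw1,Haw2}. The commutator of a function with a 1-form gives a \emph{compatible preconnection} $\gamma$. If the 1-forms are to be a bimodule then its curvature $J_1$ must vanish. If forms of all degrees are to multiply associatively then a second expression $J_2$, Hawkins' metacurvature, must vanish too. The main theorems of \cite{BM} (Theorems~4.18 and~4.20 there) concern bicovariant $\gamma$ on quasitriangular Poisson-Lie groups. There is a canonical choice, which for semisimple $\cg$ is flat exactly in the triangular case. For simple $\cg$ it is the only choice, except that $sl_n$, $n>2$, has a line of choices, said there to be generically curved.

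Majid and Tao \cite{MT} later described the flat left-covariant and bicovariant data on a general Poisson-Lie group by pre-Lie structures on $\cg^*$. Their general criterion is again at lowest order. Quantisations are known for particular families, such as triangular groups by twisting \cite[Section~5]{BM}, enveloping algebras and some bicrossproducts \cite{MT}, and $GL_n$ \cite{AM,AAM}. On symplectic manifolds a product of forms was given to second order in \cite{MZ}. Whether there are further obstructions on a general Poisson manifold is recorded as unknown in \cite[Section~2.2]{BST}; see also \cite{BCL}.

Section~2 fixes the definitions. In Section~3 we show that there are no further obstructions: \emph{on any Poisson manifold the exterior algebra can be quantised with leading term $\gamma$ if and only if $J_1=J_2=0$} (Theorem~\ref{general}). We apply graded formality \cite{Kon,CF} fibrewise, by the method of Cattaneo, Felder and Tomassini \cite{CFT}. Formality by itself would only make the square of the deformed differential an inner derivation. The new point is that the fibrewise exterior derivative survives undeformed and forces the Weyl curvature of \cite{CFT} to be scalar.

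Section~4 contains our main result, Theorem~\ref{main}: \emph{for a bicovariant compatible preconnection on any Poisson-Lie group, curvature is the only obstruction, in all degrees and to all orders.} We prove that $J_2$ vanishes automatically. The functor of Pulmann and \v Severa \cite{PS}, which extends Etingof-Kazhdan quantisation \cite{EK}, then gives a differential super-Hopf algebra. We go on to find the flat points of the moduli space of \cite{BM}. For every quasitriangular $\cg$ they are certain invariant associative products on $\cg^*$ (Theorem~\ref{assoc}). For reductive $\cg$ they exist precisely when all non-triangular simple factors are of type $A$ and their number is at most the dimension of the centre (Theorem~\ref{reductive}). In particular, in the strictly quasitriangular case every point of the $sl_n$ line is curved.

One might hope that flatness always suffices if only a first order calculus is wanted. This holds in the symplectic and bicovariant cases. Section~5 shows that it fails in general, already for left-covariant data. Thus bicovariance cannot be weakened in Theorem~\ref{main}, and some of the pre-Lie structures of \cite{MT} do not quantise. The closest earlier counterexample known to us is Willwacher's \cite{Wil}, which concerns the evaluation module at a zero of a Poisson structure. We do not address uniqueness of the quantisations.

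Functions, forms and brackets are complex valued, Lie algebras are complexified, and the Koszul sign rule applies. Tensor products of spaces of forms are completed, so that $\Omega(M)\tens\Omega(N)=\Omega(M\times N)$. As in \cite{BM}, $(\ad^*_v\psi)(w)=\psi([w,v])$. Numbered statements in the references are cited from the arXiv versions.

\section{Deformation analysis of the exterior algebra}

Let $M$ be a Poisson manifold. A \emph{compatible preconnection} is a bilinear map $\gamma:C^\infty(M)\times\Omega^1(M)\to\Omega^1(M)$ which is a derivation in its first argument and obeys
\[
\gamma(f,g\tau)=g\gamma(f,\tau)+\{f,g\}\tau,\qquad
\extd\{f,g\}=\gamma(f,\extd g)-\gamma(g,\extd f).
\]
It is \emph{flat} if its curvature
\[
R(f,g)\tau=\gamma(f,\gamma(g,\tau))-\gamma(g,\gamma(f,\tau))-\gamma(\{f,g\},\tau)
\]
is zero.

\begin{defin}
A {\em first order quantisation} of $\gamma$ is an associative product $\bullet$ on $C^\infty(M)[[\hbar]]$, a bimodule structure on $\Omega^1(M)[[\hbar]]$ and a derivation $\extd^\bullet$ from the former to the latter, such that
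\[
[f,g]_\bullet=\hbar\{f,g\}+O(\hbar^2),\qquad [f,\tau]_\bullet=\hbar\gamma(f,\tau)+O(\hbar^2).
\]
A {\em full quantisation} is a differential graded algebra structure on $\Omega(M)[[\hbar]]$ obeying the same two equations. In both cases $1$ is the unit, and the operations are power series in $\hbar$ of (bi)differential operators with the classical operations as constant terms.
\end{defin}

Surjectivity of the calculus is automatic. Indeed, finitely many exact forms $\extd f_i$ generate $\Omega(M)$ over $C^\infty(M)$, and by induction on the order in $\hbar$ the $\extd^\bullet f_i$ generate the deformation.

The next two statements are due to \cite[Section~2]{BM} and \cite[Section~2]{Haw2}. We recall the arguments in the form that we need.

\begin{lemma}\label{bracket}
There is a unique graded antisymmetric biderivation $\{\ ,\ \}$ of degree zero on $\Omega(M)$ which extends the Poisson bracket and $\gamma$, and of which $\extd$ is a derivation.
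\end{lemma}
\begin{proof}
In a chart we are forced to put $\{x^i,\extd x^j\}=\gamma(x^i,\extd x^j)$ and $\{\extd x^i,\extd x^j\}=\extd\gamma(x^i,\extd x^j)$. The latter is symmetric in $i,j$ by compatibility, so these values and $\{x^i,x^j\}$ define a graded antisymmetric biderivation. The failure of $\extd$ to be a derivation of it is again a biderivation. This vanishes on the $x^i,\extd x^j$ and hence is zero. By uniqueness the local brackets agree on overlaps.
\end{proof}

Let $J$ be the graded Jacobiator of this bracket. It is a triderivation of degree zero and a chain map $\Omega(M)^{\tens 3}\to\Omega(M)$. It vanishes on three functions, and its other values on generators are
\[
J_1=J(f,g,\extd k)=R(f,g)\extd k,\qquad J_2=J(f,\extd g,\extd k),\qquad J(\extd f,\extd g,\extd k)=\extd J_2.
\]
So $J=0$ if and only if $J_1=J_2=0$.

\begin{propos}\label{necessary}
If $\gamma$ has a first order quantisation then it is flat. If it has a full quantisation then $J=0$.
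\end{propos}
\begin{proof}
In a bimodule $[f,[g,\tau]]-[g,[f,\tau]]=[[f,g],\tau]$, and the coefficient of $\hbar^2$ is $R=0$. In a full quantisation the leading term of the graded commutator has the properties in Lemma~\ref{bracket}, and it inherits the Jacobi identity.
\end{proof}

\section{Quantisation on a Poisson manifold}

We first state what we use from formality. Let $n=\dim M$ and let
\[
\hat\Omega=\C[[y^1,\dots,y^n]]\tens\Lambda(\eta^1,\dots,\eta^n),\qquad Q=\eta^i\frac{\partial}{\partial y^i}
\]
be the de Rham algebra of the formal disc. We regard it as the functions on a formal graded vector space, with $\eta^i$ of degree~1. By \cite{Kon}, in the graded form of \cite[Appendix]{CF}, there is an $L_\infty$ morphism $(U_k)_{k\ge1}$ from polyvector fields on this space to polydifferential operators on $\hat\Omega$. Its first term is the Hochschild-Kostant-Rosenberg map. Each $U_k$ is a sum over graphs with Kontsevich's weights, and:
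\begin{enumerate}
\item[(a)] $U_k$ is equivariant under linear changes of coordinates and under all linear vector fields, even or odd;
\item[(b)] for $k\ge2$, $U_k$ vanishes if one argument is a linear vector field.
\end{enumerate}
Property (a) holds because the operator of a graph only differentiates and contracts indices. Property (b) comes from the vanishing of certain weights \cite[Section~7.3]{Kon}, and so is unaffected by the grading.

For a Poisson bivector $\Pi$ and vector fields $\xi,\zeta$, all of degree zero, put $\epsilon=\hbar/2$ and
\begin{gather*}
\star=\wedge+\sum_{k\ge1}\frac{\epsilon^k}{k!}U_k(\Pi,\dots,\Pi),\qquad
A(\xi)=\sum_{k\ge0}\frac{\epsilon^k}{k!}U_{k+1}(\xi,\Pi,\dots,\Pi),\\
F(\xi,\zeta)=\sum_{k\ge0}\frac{\epsilon^k}{k!}U_{k+2}(\xi,\zeta,\Pi,\dots,\Pi).
\end{gather*}
Then $\star$ is an associative product with unit $1$ and graded commutator $\hbar\{\ ,\ \}_\Pi+O(\hbar^2)$. Moreover $A(\xi)=\xi+O(\hbar)$ is a series of differential operators, and $F(\xi,\zeta)\in\hat\Omega[[\hbar]]$. All three have degree zero, by (a) for the Euler field $\eta^i\partial/\partial\eta^i$.

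\begin{theorem}\label{general}
A compatible preconnection on a Poisson manifold has a full quantisation if and only if $J_1=J_2=0$.
\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{necessary}. Suppose that $J=0$.

\emph{The classical bundle.} The exponential map of an auxiliary affine connection gives a formal chart at each $x\in M$, defined up to $GL_n$. Let $E$ be the bundle with fibre $\hat\Omega$ associated to the frame bundle. Taylor expansion in these charts gives an algebra map $j:\Omega(M)\to\Gamma(E)$ with $j\,\extd=Qj$. Evaluation at $y=0$ gives a left inverse $\sigma$. The image of $j$ is the kernel of the canonical flat connection on jets, which in a coordinate frame is
\[
D^0_i=\frac{\partial}{\partial x^i}+L_{\xi_i},\qquad \xi_i=-\frac{\partial}{\partial y^i}+O(y).
\]
Here the $\xi_i$ are formal vector fields in $y$ depending on $x$, and $L$ is the Lie derivative on $\hat\Omega$.

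The only part of $D^0$ which lowers the degree in $y$ is the Koszul differential $-\extd x^i\,\partial/\partial y^i$. Perturbing its standard homotopy gives an operator $\kappa$ of degree $-1$ on $E$-valued forms with
\begin{equation}\label{homotopy}
D^0\kappa+\kappa D^0=\id-j\sigma,\qquad \sigma\kappa=0,
\end{equation}
where $\sigma$ is extended by zero to $E$-valued forms of positive degree. Each step of this perturbation raises the degree in $y$. So each Taylor coefficient of $\kappa s$ is a differential operator applied to finitely many Taylor coefficients of $s$.

\emph{The deformed bundle.} The bracket of Lemma~\ref{bracket} expands to a $D^0$-parallel family $\Pi_x$ of Poisson bivectors of degree zero on $\hat\Omega$. Use these to define $\star,A,F$ fibrewise, and set $D_i=\partial/\partial x^i+A(L_{\xi_i})$. Then $\star$ and $D$ are globally defined, $D$ is a derivation of $\star$, and
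\begin{equation}\label{weyl}
[D_i,D_j]=[F_{ij},\ \cdot\ ]_\star,\qquad F_{ij}=F(L_{\xi_i},L_{\xi_j}).
\end{equation}
These are Lemma~4.1 and Proposition~4.2 of \cite{CFT}. Their proofs use only the $L_\infty$ relations, (a), (b), flatness of $D^0$ and $D^0\Pi=0$. They apply here because $L$ is a Lie algebra map into vector fields of degree zero which takes linear fields to linear fields.

\emph{Flatness of $D$.} The vector field $Q$ is linear. It commutes with every $L_\xi$, and it preserves $\Pi_x$ because $\extd$ is a derivation of the bracket. By (a), therefore, $Q$ is a derivation of $\star$, it commutes with each $D_i$, and $QF_{ij}=0$. But $F_{ij}$ has degree zero, so it is a series in $y$ and $\hbar$ alone, and $QF_{ij}=0$ says that it is independent of $y$. Thus it is a multiple of $1$ in each fibre, and (\ref{weyl}) gives $D^2=0$.

\emph{Parallel sections.} It follows that $(\ker D,\star,Q)$ is a differential graded algebra. Since $D^2=0$ and $D-D^0=O(\hbar)$, the homological perturbation lemma applies to (\ref{homotopy}). It shows that $\sigma:\ker D\to\Omega(M)[[\hbar]]$ is bijective, with inverse
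\[
j_\hbar=\sum_{k\ge0}\big(-\kappa(D-D^0)\big)^k j=j+O(\hbar).
\]
Put $\alpha\bullet\beta=\sigma(j_\hbar\alpha\star j_\hbar\beta)$ and $\extd^\bullet=\sigma Qj_\hbar$. At each order in $\hbar$, each Taylor coefficient of $j_\hbar\alpha$ is a differential operator applied to $\alpha$. So these operations are (bi)differential. They reduce to $\wedge$ and $\extd$ modulo $\hbar$, and the graded commutator is $\hbar\{\alpha,\beta\}+O(\hbar^2)$.
\end{proof}

\subsection{The symplectic case}

Here $J_2$ is irrelevant if only 1-forms are wanted. We record this elementary fact for comparison with Section~5.

\begin{propos}
On a symplectic manifold, a flat compatible preconnection has a first order quantisation over any star product for the given bracket.
\end{propos}
\begin{proof}
The preconnection is an ordinary flat connection \cite[Section~3.1]{BM}. Take local parallel frames $s^a$ of $T^*M$. The transition matrices are locally constant, so star multiplication of coefficients on either side defines a global bimodule with leading commutator $\gamma$. Write $\extd f=X_a(f)s^a$. Compatibility says that each $X_a$ is a Poisson vector field. Hence locally $X_a=\{\ \cdot\ ,\theta_a\}$, with $\theta_a$ unique up to a constant. Then $\extd^\bullet f=\hbar^{-1}[f,\theta_a]_\bullet\, s^a$ is a globally defined derivation deforming $\extd$.
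\end{proof}

\section{The case of Poisson-Lie groups}

Let $G$ be a Poisson-Lie group. Pull-back along the multiplication is a coproduct $\Delta:\Omega(G)\to\Omega(G\times G)$. Given a compatible preconnection, we equip $\Omega(G\times G)$ with the product bracket, for which forms on different factors commute. Then $\gamma$ is \emph{bicovariant} if
\begin{equation}\label{bicov}
\Delta\{f,\tau\}=\{\Delta f,\Delta\tau\},\qquad f\in C^\infty(G),\ \tau\in\Omega^1(G).
\end{equation}
The components of bidegree $(0,1)$ and $(1,0)$ are the left and right covariance conditions, namely the order $\hbar$ parts of \cite[Lemma~4.2]{BM}. They hold for the leading term of any deformed calculus which is bicovariant in the sense of \cite{Wor}, whether or not the coproduct is deformed.

\subsection{Curvature as the only obstruction}

\begin{propos}\label{auto}
If a compatible preconnection is bicovariant then $\Delta$ preserves the bracket of forms of all degrees. If it is also flat then $J=0$.
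\end{propos}
\begin{proof}
The map $(\alpha,\beta)\mapsto\Delta\{\alpha,\beta\}-\{\Delta\alpha,\Delta\beta\}$ is a biderivation along $\Delta$ and a chain map. It vanishes on $(f,g)$ because $G$ is Poisson-Lie, and on $(f,\extd g)$ by (\ref{bicov}). Applying $\extd$, it vanishes on $(\extd f,\extd g)$. Hence it is zero, and consequently
\begin{equation}\label{multJ}
\Delta J(\omega_1,\omega_2,\omega_3)=J_{G\times G}(\Delta\omega_1,\Delta\omega_2,\Delta\omega_3).
\end{equation}

Flatness says that $J$ vanishes in total degree at most~1. Let $n\ge2$ and suppose that $J$ vanishes in total degree less than $n$. On three forms $\alpha_i\tens\beta_i$, the Jacobiator of the product bracket is, up to a Koszul sign,
\[
J(\alpha_1,\alpha_2,\alpha_3)\tens\beta_1\beta_2\beta_3+\alpha_1\alpha_2\alpha_3\tens J(\beta_1,\beta_2,\beta_3).
\]
Both $1$ and $n-1$ are less than $n$, so $J_{G\times G}$ has no component of bidegree $(1,n-1)$. By (\ref{multJ}), if an $n$-form $\omega$ is a value of $J$ then $\Delta\omega$ has no such component. At $(e,g)$ that component is
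\[
(v;w_2,\dots,w_n)\longmapsto\omega_g(R_{g*}v,w_2,\dots,w_n),\qquad v\in T_eG,\ w_i\in T_gG,
\]
where $R_g$ is right translation. Hence $\omega=0$, and the result follows by induction.
\end{proof}

This replaces the expression for $J_2$ in \cite[Proposition~4.17]{BM}, which we do not use. That expression retains second derivatives in the flat examples of Section~4.3, whereas $J_2$ is a tensor when $\gamma$ is flat \cite[Theorem~2.2]{Haw2}.

We now use the main theorem of \cite{PS}. Let $H$ be a commutative Hopf algebra in a $\mathbb Q$-linear symmetric monoidal category, with a Poisson bracket preserved by the coproduct. Then its product $m$, coproduct and antipode deform to power series of morphisms in that category, given by universal formulae. The result is a Hopf algebra with the same unit and counit and with $m-m^{\rm op}=\hbar\{\ ,\ \}+O(\hbar^2)$. We write $C_\hbar(G)$ for the result when $H=C^\infty(G)$.

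\begin{theorem}\label{main}
Let $\gamma$ be a bicovariant compatible preconnection on any Poisson-Lie group $G$. The following are equivalent:
\begin{enumerate}
\item $\gamma$ is flat;
\item $\gamma$ has a first order quantisation;
\item $\gamma$ has a full quantisation with $\extd^\bullet=\extd$ which is a differential graded super-Hopf algebra deforming $(\Omega(G),\Delta)$.
\end{enumerate}
In {\rm(3)} the part of degree zero can be taken to be $C_\hbar(G)$, independently of $\gamma$. The part of degree one is a bicovariant calculus over it of classical dimension.
\end{theorem}
\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Proposition~\ref{necessary}. Assume (1). Consider the category of bounded cochain complexes of nuclear Fr\'echet spaces in non-negative degrees, with the completed tensor product and continuous chain maps. By Lemma~\ref{bracket} and Proposition~\ref{auto}, $\Omega(G)$ is a Poisson Hopf algebra in this category. Apply \cite{PS}. All coefficients of the deformed operations are chain maps, so the classical $\extd$ is a derivation and a coderivation of the result.

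Taking the part of degree zero is a symmetric monoidal functor, so by universality this part is $C_\hbar(G)$. The components $(0,1)$ and $(1,0)$ of the deformed coproduct on 1-forms are commuting coactions. They are bimodule maps and intertwine $\extd$, which is bicovariance.

It remains to see that the product is bidifferential. In \cite{PS} it is a composite $H^{\tens2}\to N_4\to N_4[[\hbar]]\to H[[\hbar]]$, where $N_4=H^{\tens3}$ is the term of the nerve with four strands. The outer maps are algebra maps whose composite is the classical product. The middle map is a series in the infinitesimal braidings $t_{ij}$ of the strands. An infinitesimal braiding is additive in each leg. So on a product of three elements of $N_4$ it is a sum of terms acting on at most two of them, that is, it is a differential operator of order at most two. The claim follows.
\end{proof}

The same proof, with complexes of vector spaces, applies to regular forms on an affine algebraic Poisson group.

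\subsection{Flatness in the quasitriangular case}

Let $G$ be connected, and identify 1-forms with functions $s:G\to\cg^*$ by left translation. Write $\hat L_f$ for the function corresponding to $\extd f$. The left-covariant preconnections are
\begin{equation}\label{Xi}
\gamma(f,s)=\{f,s\}+\Xi(\hat L_f,s),\qquad \Xi:\cg^*\tens\cg^*\to\cg^*.
\end{equation}
Such a $\gamma$ is compatible if and only if $\Xi(\phi,\psi)-\Xi(\psi,\phi)=[\phi,\psi]_{\cg^*}$ \cite[Propositions~4.5, 4.6]{BM}. It is then flat if and only if $\phi\mapsto\Xi_\phi=\Xi(\phi,\ \cdot\ )$ is a representation of $\cg^*$ \cite[Theorem~4.1]{MT}.

Suppose now that $\cg$ has a quasitriangular structure $r$, and let $t=r+r_{21}$, which is invariant. We view $r$ and $t$ as maps $\cg^*\to\cg$ by evaluation on the first factor. The classical Yang-Baxter equation says that $r$ is a Lie algebra map. Invariance of $t$ says that $\ad^*_{t\phi}\psi$ is antisymmetric in $\phi,\psi$. The following is an analogue of the classical correspondence between bi-invariant affine structures on a Lie group and associative algebras, for which see \cite{Med}.

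\begin{theorem}\label{assoc}
The formula $\phi\psi=\Xi(\phi,\psi)-\ad^*_{r\phi}\psi$ identifies bicovariant compatible preconnections with $\cg$-invariant bilinear products on $\cg^*$ such that
\begin{equation}\label{comm}
\phi\psi-\psi\phi=-\ad^*_{t\phi}\psi.
\end{equation}
The preconnection is flat, and hence quantisable as in Theorem~\ref{main}, if and only if the product is associative.
\end{theorem}
\begin{proof}
The map $\hat\Xi$ of \cite{BM} is $\phi\psi+\frac12\ad^*_{t\phi}\psi$. Compatibility means that $\hat\Xi$ is symmetric, and bicovariance that it is invariant \cite[Corollary~4.7, Proposition~4.15]{BM}. This gives the first statement.

Let $\ell_\phi$ be left multiplication, so that $\Xi_\phi=\ell_\phi+\ad^*_{r\phi}$. By invariance $[\ad^*_v,\ell_\psi]=\ell_{\ad^*_v\psi}$, and by compatibility
\[
[\phi,\psi]_{\cg^*}=\phi\psi-\psi\phi+\ad^*_{r\phi}\psi-\ad^*_{r\psi}\phi.
\]
Since $r$ is a Lie algebra map, we obtain
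\[
[\Xi_\phi,\Xi_\psi]-\Xi_{[\phi,\psi]_{\cg^*}}=[\ell_\phi,\ell_\psi]-\ell_{\phi\psi-\psi\phi}.
\]
By (\ref{comm}) and invariance, the commutator with $\phi$ is a derivation of the product:
\[
\phi(\psi\zeta)-(\psi\zeta)\phi=(\phi\psi-\psi\phi)\zeta+\psi(\phi\zeta-\zeta\phi).
\]
Combining the last two equations gives
\[
\big([\Xi_\phi,\Xi_\psi]-\Xi_{[\phi,\psi]_{\cg^*}}\big)\zeta=(\psi\zeta)\phi-\psi(\zeta\phi).\qedhere
\]
\end{proof}

If $\cg$ is reductive then $t$ is a sum of multiples of the split Casimirs of the simple ideals and of a tensor on the centre $\cz$. Write
\[
\cg=\cg_1\oplus\dots\oplus\cg_k\oplus\cs\oplus\cz,
\]
where the $\cg_i$ are the simple ideals on which $t$ is nonzero and $\cs$ is the sum of the others.

\begin{theorem}\label{reductive}
A connected reductive quasitriangular Poisson-Lie group has a bicovariant deformation of its classical calculus if and only if each $\cg_i$ is isomorphic to some $sl_{n_i}$ and $k\le\dim\cz$. The flat bicovariant compatible preconnections are the algebra structures
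\[
\cg^*\cong M_{n_1}(\C)\times\dots\times M_{n_k}(\C)\times C
\]
obtained from the following choices:
\begin{enumerate}
\item linearly independent $e_1,\dots,e_k\in\cz^*$, which are the unit matrices;
\item Lie isomorphisms of $\cg_i^*$, with the bracket (\ref{comm}), onto the traceless matrices;
\item an invariant complement $C$ to the span of the $e_i$ in $\cs^*\oplus\cz^*$, with an invariant commutative associative product, possibly zero.
\end{enumerate}
\end{theorem}
\begin{proof}
For the bracket (\ref{comm}), the map $-t$ is a Lie isomorphism $\cg_i^*\to\cg_i$, and $\cs^*\oplus\cz^*$ is the centre. So this Lie algebra is reductive.

Take an associative product as in Theorem~\ref{assoc} and let $N$ be its radical. It is a nilpotent Lie ideal, hence central. For $\nu\in N$ we therefore have $\phi(\psi\nu)=(\psi\nu)\phi=\psi\phi\nu$, so commutators annihilate $N$. By Wedderburn's theorem $\cg^*=S\oplus N$, with $S$ a product of matrix algebras. A factor $M_n(\C)$ with $n\ge2$ is generated as an ideal by its commutators. So it annihilates $N$ and is a direct factor of $\cg^*$. What remains is an algebra $C=\C^m\oplus N$, which is commutative because $N$ is central.

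Comparing derived Lie algebras, the traceless parts of the matrix factors are exactly the $\cg_i^*$. Their units $e_i$ are independent central idempotents. Every derivation kills a central idempotent, so $e_i\in(\cg^*)^{\cg}=\cz^*$. The annihilator $C$ of $\sum e_i$ is then invariant. Thus the product has the stated form.

Conversely, any such choices give an associative product obeying (\ref{comm}). It is invariant because $\cg$ acts on each matrix factor by inner derivations. The choices can be made exactly when the $\cg_i$ are of type $A$ and $k\le\dim\cz$. The first statement now follows from Proposition~\ref{necessary} and Theorem~\ref{main}.
\end{proof}

\begin{cor}
On a connected semisimple Poisson-Lie group, a bicovariant compatible preconnection is quantisable if and only if the Lie bialgebra is triangular and the preconnection is the canonical one $\hat\Xi=0$.
\end{cor}
\begin{proof}
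By Whitehead's lemma the cobracket is the coboundary of some $r_-\in\Lambda^2\cg$. The invariant element $[[r_-,r_-]]$ is a combination of the Cartan trivectors of the simple ideals. Adding suitable multiples of their split Casimirs to $r_-$ therefore gives a quasitriangular structure over $\C$.

Suppose that the preconnection is flat. As $\cz=0$, Theorem~\ref{reductive} gives $t=0$ and a commutative product. An idempotent would be invariant, hence zero, so the algebra is nilpotent. For distinct simple ideals $\cs_i,\cs_j$, the module $\cs_i^*\tens\cs_j^*$ is irreducible and does not occur in $\cg^*$, so $\cs_i^*\cs_j^*=0$. The space $\cs_i^*\cs_i^*$ is killed by the other ideals and so is a submodule of $\cs_i^*$. By nilpotence it is proper, hence zero. Thus $\hat\Xi=0$. Conversely, if $t=0$ then the zero product satisfies Theorem~\ref{assoc}.
\end{proof}

\subsection{Example: $GL_n$ and central directions}

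For $\cg=gl_n$ with its standard structure we have $k=\dim\cz=1$ and $C=0$. The unit $e_1$ is any nonzero element of $\cz^*$, and the isomorphism with $sl_n$ matters only up to inner automorphisms. So the flat locus is one copy of $\C^\times$ for $n=2$ and two copies for $n>2$; compare \cite{AM,AAM}. Theorem~\ref{reductive} gives the same answer for every quasitriangular structure on $gl_n$ with $t\neq0$ on $sl_n$. The standard structure on $sl_m\oplus sl_n$ needs two central directions. For a simple Lie algebra not of type $A$, no number of them is enough.

\section{A flat left-covariant preconnection with no quantisation}

\begin{theorem}\label{counter}
There is a Poisson-Lie group with a flat left-covariant compatible preconnection which has no first order quantisation, covariant or not. In fact there is no bimodule with this leading term over any star product for the given bracket.
\end{theorem}

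The idea is to take two copies of the Heisenberg algebra. The Poisson bracket forces the Serre relation of the first to be $q$-deformed and that of the second to stay undeformed to the same order. A module modelled on the regular bimodule then ties the two relations together.

\subsection{The group}

Fix positive reals $a_0,\dots,a_4$ which are linearly independent over $\mathbb Q$. On $G_1=\R^9$ take coordinates $H,K_1,K_2,x,y,z,x',y',z'$. Let
\[
\{x,y\}=z,\qquad \{x,z\}=x^2y,\qquad \{y,z\}=-xy^2,\qquad \{x',y'\}=z'.
\]
Let bracketing with $H,K_1,K_2$ on the left multiply the other coordinates by
\[
\begin{array}{c|cccccc}
&x&y&z&x'&y'&z'\\ \hline
H&a_1&a_2&a_1+a_2&a_3&a_4&a_3+a_4\\
K_1&2&-1&1&0&0&0\\
K_2&-1&2&1&0&0&0
\end{array}
\]
All other brackets of coordinates are zero. This is a Poisson bracket, because on $x,y,z$ it is the Jacobian bracket of $(z^2-x^2y^2)/2$, and $H,K_1,K_2$ act by gradings which the brackets respect.

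Put $k_i=e^{K_i}$. Let $H,K_1,K_2,x',y',z'$ be primitive, and let
\begin{gather*}
\Delta x=x\tens k_1+1\tens x,\qquad \Delta y=y\tens k_2+1\tens y,\\
\Delta z=\{\Delta x,\Delta y\}=z\tens k_1k_2-x\tens k_1y+y\tens k_2x+1\tens z.
\end{gather*}
Expanding gives
\[
\{\Delta x,\Delta z\}=(x^2\tens k_1^2+2x\tens k_1x+1\tens x^2)(y\tens k_2+1\tens y)=\Delta(x^2y).
\]
The identity for $\{y,z\}$ follows by the symmetry $x\leftrightarrow y$, $K_1\leftrightarrow K_2$, $z\mapsto-z$. The remaining brackets are preserved because $\Delta$ respects the gradings and the primed coordinates commute with $x,y,z,K_1,K_2$. So $\Delta$ is Poisson. It is visibly coassociative on the coordinates other than $z$, and hence also on $z=\{x,y\}$. The origin is an identity, and inverses exist by the triangular form of $\Delta$. Thus $G_1$ is a Poisson-Lie group. The part generated by $K_1,K_2,x,y,z$ is the semiclassical form of the Borel part of $U_q(sl_3)$.

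The dual Lie algebra $\cm_1$ is the linearisation of the bracket at the origin, and we use the same nine letters for its basis. It contains commuting Heisenberg algebras $\cn=\langle x,y,z\rangle$ and $\cn'=\langle x',y',z'\rangle$. We also write $x_1=x$, $x_2=y$, and likewise with primes.

\subsection{The preconnection}

Grade $U(\cn)$ by $\mathbb Z^2$, with $x_i$ in degree the standard basis vector $\epsilon_i$. Let
\[
\Gamma=\{0,1,2,3\}\times\{0,1\},\qquad V=\bigoplus_{s,t\in\Gamma}V_{s,t},\qquad V_{s,t}=U(\cn)_{t-s}.
\]
Let $x_i:V_{s,t}\to V_{s,t+\epsilon_i}$ be left multiplication by $x_i$, and let $x_i':V_{s,t}\to V_{s-\epsilon_i,t}$ be right multiplication by $x_i$. Either map is zero if its target index leaves $\Gamma$. Let $K_1,K_2,H$ act on $V_{s,t}$ by
\[
2t_1-t_2,\qquad 2t_2-t_1,\qquad w(s,t)=a_0+a_1t_1+a_2t_2-a_3s_1-a_4s_2.
\]
Left and right multiplications commute, and the relations $[x_i,[x_i,x_j]]=0$ are unchanged on reversing words. Since $\Gamma$ is a rectangle, the truncation respects these relations. So we have a representation $\rho$ of $\cm_1$ on $V$, defined over $\R$.

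Let $\ca={\rm End}(V)\ltimes V$ be the real associative algebra of endomorphisms of $V\oplus\R$ with image in $V$. Our group is
\[
G=G_1\times\ca^*,
\]
where $\ca^*$ is an additive group with its linear Poisson bracket. The dual Lie algebra is $\cm=\cm_1\oplus\ca$.

It is well known that $\ca^*$ has a point $\xi$ where the bracket is nondegenerate. Indeed, take $\xi(b,v)={\rm tr}(Tb)+\lambda(v)$, with $\lambda$ a cyclic covector of $T\in{\rm End}(V)$. A null vector $(b,v)$ of $\xi([\ ,\ ])$ obeys $\lambda b=0$ and $[T,b]=v\tens\lambda$. Taking traces against $T^n$ gives $\lambda(T^nv)=0$ for all $n$, so $v=0$. Then $\lambda T^nb=0$ for all $n$, so $b=0$.

Define a product on $\cm_1$ by $u\circ v=\frac12[u,v]$ and $h\circ v=[h,v]$, for $u,v\in\cn\oplus\cn'$ and $h\in\langle H,K_1,K_2\rangle$, with all products having $h$ on the right equal to zero. Its commutator is the Lie bracket. Left multiplication is a representation because $\cn\oplus\cn'$ is two-step nilpotent. Now let $\cm$ act on $W=\cm_1\oplus\ca$, and define $\theta:\cm\to W$, by
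\[
(u,b)\cdot(v,c)=(u\circ v,\ \rho(u)c-cb),\qquad \theta(u,b)=(u,\ \rho(u)-b).
\]
Then $\theta$ is bijective and $\theta[\phi,\psi]=\phi\cdot\theta\psi-\psi\cdot\theta\phi$. Hence $\Xi(\phi,\psi)=\theta^{-1}(\phi\cdot\theta\psi)$ defines by (\ref{Xi}) a flat left-covariant compatible preconnection $\gamma$ on $G$.

As a module over $\cm_1$ through $\Xi$, the space $\cm$ is the sum of $(\cm_1,\circ)$ and $l=\dim V+1$ copies of $V$. The operator $\Xi_H$ is diagonalisable. By independence of the $a_i$, its eigenspace for $w(s,t)$ is exactly $V_{s,t}^{\oplus l}$.

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{counter}]
Suppose that we have a star product and a bimodule with leading term $\gamma$. The operations are bidifferential, so they pass to Taylor series at $(e,\xi)$. We omit $\bullet$, and write $D_u=\hbar^{-1}[u,\ \cdot\ ]$ on both the algebra and the bimodule.

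\emph{Step 1: removing the symplectic variables.} Take Darboux coordinates $p_i,q_i$ on $\ca^*$ centred at $\xi$. The operators $\gamma(p_i,\cdot)$ and $\gamma(q_i,\cdot)$ form a flat connection in these variables, with matrices commuting with $\Xi_u$ for all $u\in\cm_1$. Its formal fundamental solution commutes with these $\Xi_u$ too. Changing frame by it turns the operators into $\partial/\partial q_i$ and $-\partial/\partial p_i$, and leaves (\ref{Xi}) unchanged for functions $f$ on $G_1$.

If an endomorphism of an $\hbar$-complete torsion free module is surjective modulo $\hbar$, then it is surjective. Its kernel is again complete and torsion free, and reduces modulo $\hbar$ to the classical kernel. This applies to $D_{p_1}$. In particular we can correct $q_1$ by $O(\hbar)$ so that $[p_1,q_1]=\hbar$. Then $D_{q_1}$ preserves $\ker D_{p_1}$, and the same observation applies to it there. Pass to the joint kernel and repeat with the other pairs.

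We obtain an algebra $\CA$ and an $\CA$-bimodule $\CE$, both complete and torsion free, with
\[
\CA/\hbar\CA=\CO=\C[[H,K_1,K_2,x,y,z,x',y',z']],\qquad \CE/\hbar\CE=\CO\tens\cm.
\]
Their leading commutators are the bracket of $G_1$ and (\ref{Xi}).

\emph{Step 2: weights.} Lift $H$ to $\CA$. Since $H$ is primitive, $\hat L_H$ is constant. So $D_H$ reduces to $\{H,\cdot\}$ on $\CO$ and to $\{H,\cdot\}+\Xi_H$ on $\CO\tens\cm$. For real $\mu$, each of these two spaces is the direct sum of a part where $D_H-\mu$ is zero and a part where it is invertible. There are no nonsplit extensions between nilpotent and invertible operators. Hence modulo $\hbar^n$ the kernel and image of $(D_H-\mu)^n$ are complementary, compatibly in $n$. Therefore
\[
\CA_\mu=\{u\in\CA:(D_H-\mu)^nu\to0\ \hbar\text{-adically}\}
\]
is a direct summand which reduces to the part of $\CO$ of weight $\mu$, and similarly for $\CE_\mu$. Weights add under multiplication.

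Replace $\CA$ and $\CE$ by the direct sums of their weight spaces. Choose homogeneous lifts of $x,y,x',y'$, and put $z=D_xy$ and $z'=D_{x'}y'$. The ordered monomials of weight $\mu$ in these six elements form a finite basis of $\CA_\mu$ as a left $\CA_0$-module, since they do so modulo $\hbar$. Likewise, homogeneous lifts of an eigenbasis of $\cm$ form a basis of $\CE$ as a right $\CA$-module. The ring $\CA_0$ deforms $\C[[H,K_1,K_2]]$. It need not be commutative, but it is local, with maximal ideal $I\ni\hbar$ and residue field $\C$.

By independence of the $a_i$, the only monomials of weight $2a_1+a_2$ are $xz$ and $x^2y$. The same holds with primes, and $x_ix_j'$ is the only monomial of its weight. The Poisson brackets therefore give
\begin{equation}\label{relA}
\begin{gathered}
D_xz=x^2y+\hbar(\alpha\,xz+\beta\,x^2y),\qquad
D_{x'}z'=\hbar(\alpha'x'z'+\beta'x'^2y'),\\
D_{x_i}x_j'=\hbar\,c_{ij}\,x_ix_j',
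\end{gathered}
\end{equation}
with coefficients in $\CA_0$.

\emph{Step 3: a module of finite rank.} Let $\CA_+$ be the ideal spanned by elements of positive weight, and let $\CN=\CE/\CE\CA_+$. This is a left $\CA$-module and a free right $\CA_0$-module, with $\CN/\CN I=\cm$. For $u\in\CA_+$ and $\tau\in\CE$ we have $u\tau=\hbar D_u\tau$ in $\CN$. So $x_i,x_i'$ act on the left as $\hbar X_i,\hbar X_i'$, where $X_i,X_i'$ are right $\CA_0$-linear. Modulo $I$ they are $\Xi_{x_i},\Xi_{x_i'}$, because the Poisson bracket vanishes at the origin. Write $X,Y$ for $X_1,X_2$, and likewise with primes. Then $z$ and $z'$ act as $\hbar[X,Y]$ and $\hbar[X',Y']$. An element of $\CA_0$ acts on the left of $\CN/\CN I$ by its residue in $\C$.

Put $\CB=\CA_0/\hbar^2I$ and $\CV=\CN/\hbar^2\CN I$. The ring $\CB$ is local and contains $\C[\hbar]/(\hbar^3)$ in its centre. Let (\ref{relA}) act on $\CN$, cancel one factor of $\hbar$ and pass to $\CV$. With $\alpha,\alpha',c_{ij}$ now denoting residues in $\C$, we get
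\begin{gather*}
[X,[X,Y]]=\hbar^2\big(X^2Y+\alpha X[X,Y]\big),\qquad [X',[X',Y']]=\hbar^2\alpha'X'[X',Y'],\\
X_j'X_i=(1-\hbar^2c_{ij})X_iX_j'.
\end{gather*}
The first two equations read
\begin{equation}\label{serre}
AX^2Y-BXYX+YX^2=0,\qquad A'X'^2Y'-B'X'Y'X'+Y'X'^2=0,
\end{equation}
where $A=1-(1+\alpha)\hbar^2$, $B=2-\alpha\hbar^2$, $A'=1-\alpha'\hbar^2$ and $B'=2-\alpha'\hbar^2$. Whatever the star product, we thus have in $\C[\hbar]/(\hbar^3)$
\begin{equation}\label{invariant}
4A/B^2=1-\hbar^2,\qquad 4A'/B'^2=1.
\end{equation}

Let $\CV_{s,t}$ be the part of $\CV$ of weight $w(s,t)$. It is a free right $\CB$-module reducing to $V_{s,t}^{\oplus l}$, and our operators preserve the sum of these parts. Multiply $X_i$ on $\CV_{s,t}$ by $\prod_j(1-\hbar^2c_{ij})^{-s_j}$. The $X_i$ do not change $s$ and (\ref{serre}) is homogeneous, so it still holds. After this rescaling every $X_i$ commutes with every $X_j'$.

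\emph{Step 4: comparing the two relations.} A map between free $\CB$-modules of finite rank is invertible if it is so modulo $I$. Hence each edge $s\to s+\epsilon_i$ of $\Gamma$ gives an isomorphism
\[
(X_i')^{-1}X_i:\CV_{s,s}\to\CV_{s,s+\epsilon_i}\to\CV_{s+\epsilon_i,s+\epsilon_i}.
\]
Fix $j\in\{0,1\}$ and put $s=(j,0)$, $t=(j+2,1)$. For $n=0,1,2$ let $g_n:\CV_{s,s}\to\CV_{t,t}$ be the composite of these isomorphisms along the increasing path whose vertical step is in column $j+n$. As primed and unprimed operators commute, on $\CV_{s,s}$ we have
\[
X^2Y=Y'X'^2g_0,\qquad XYX=X'Y'X'g_1,\qquad YX^2=X'^2Y'g_2.
\]
Substitute these in the first relation of (\ref{serre}), and use the second to eliminate $Y'X'^2$:
\[
X'Y'X'\,(AB'g_0-Bg_1)+X'^2Y'\,(g_2-AA'g_0)=0.
\]
The map $(X'Y'X',X'^2Y'):\CV_{t,t}^{\oplus2}\to\CV_{s,t}$ is invertible, because $xyx,yx^2$ is a basis of $U(\cn)_{(2,1)}$. So both expressions in parentheses vanish.

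Now let $P_n$, for $0\le n\le3$, be the composite along the increasing path from $(0,0)$ to $(3,1)$ with vertical step in column $n$. Adjoining the remaining horizontal edge, we have shown that
\[
P_{j+1}=(AB'/B)P_j,\qquad P_{j+2}=AA'P_j,\qquad j=0,1.
\]
Hence $(AB'/B)^2P_0=P_2=AA'P_0$. Since $P_0$ is an isomorphism of nonzero free $\CB$-modules, $A/B^2=A'/B'^2$ in $\C[\hbar]/(\hbar^3)$. This contradicts (\ref{invariant}).
\end{proof}

By Theorem~\ref{general} this preconnection has $J_2\ne0$. So bicovariance cannot be weakened to left covariance in Proposition~\ref{auto} either. Also, the hypothesis $J_2=0$ cannot be dropped from Theorem~\ref{general} even if only a first order calculus is sought.

\end{document}
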